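\documentclass[12pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Partitions of topological spaces and an embedding rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of P. Komj\'ath and W. Weiss that, for regular spaces $X$ of character $<\mathfrak{b}$, the relation $X \rightarrow (top\,\omega+1)^{1}_{\omega}$ implies $X \rightarrow (top\,\alpha)^{1}_{\omega}$ for every $\alpha<\omega_1$. The idea is to color each point by the first ordinal $\omega^{\xi}+1$ that has no monochromatic copy ending at that point. No Cantor-Bendixson decomposition is needed, and the proof applies to Hausdorff spaces and to any infinite number of colors. We also give a short construction, on the Cantor set, for the theorem of R. Carvalho and A. Rinot that the bound $\mathfrak{b}$ is optimal in $ZFC$.
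\end{abstract}

\section{Introduction}

When a topological space is split into pieces, one may ask which spaces must embed into one of the pieces. Early work on questions of this kind includes \cite{Friedman}, for ordinals, and \cite{NR}, for general spaces; the subject is surveyed in \cite{Weiss}. Here the spaces to be embedded are the countable ordinals, always with the order topology.

\begin{definition}
For a space $X$, an ordinal $\alpha$ and a cardinal $\kappa$, we write
$$X \rightarrow (top\,\alpha)^{1}_{\kappa}$$
if every coloring $f:X\rightarrow\kappa$ is constant on some subspace homeomorphic to $\alpha$.
\end{definition}

As usual, $\chi(x,X)$ is the least size of a local base at $x$, and $\chi(X)$ is the supremum of these cardinals. For $p,g\in\omega^{\omega}$, $p\leq^{*}g$ means that $p(n)\leq g(n)$ for all but finitely many $n$, and $\mathfrak{b}$ is the least size of a $\leq^{*}$-unbounded subset of $\omega^{\omega}$. Regular spaces are assumed to be $T_1$ (but see Remark \ref{nonT1}). Our main purpose is to simplify the proof of the following result.

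\begin{thm}[{\cite[Theorem 1]{KW}, \cite[Theorem 2.8]{CFJ}}]\label{KWthm}
If $X$ is regular, $\chi(X)<\mathfrak{b}$ and $X \rightarrow (top\,\omega+1)^{1}_{\omega}$, then $X \rightarrow (top\,\alpha)^{1}_{\omega}$ holds for every countable ordinal $\alpha$.
\end{thm}

The original proof had a gap, which Carvalho, Fernandes and Junqueira \cite{CFJ} repaired following a suggestion of Weiss. Theirs is the closest earlier work, and the only complete proof we know of. They develop a sequential version of the Cantor-Bendixson decomposition and apply it to each color class. Either some class has a nonempty sequentially perfect kernel, or some class has uncountable height. In each case the copies of $\alpha$ are built by a transfinite recursion, which is further divided according to the Cantor normal form of $\alpha$.

In Section \ref{Rank} we dispense with the decomposition, the dichotomy and both recursions. If a coloring has no monochromatic copy of $\alpha$, we assign to each point $x$ the least $\xi$ such that $x$ is not the last point of a monochromatic copy of $\omega^{\xi}+1$. This rank has only countably many values, so the hypothesis gives a monochromatic convergent sequence on which it is constant, limit included. A single gluing step shows that this is impossible.

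The use of $\mathfrak{b}$ in the gluing step is taken from \cite[Lemma 2.7]{CFJ}, where the argument is credited to \cite{KW}. Countably many levels are also used as extra colors in \cite{CFJ}, to obtain a class of uncountable height. The simplification comes from defining the levels by the embeddings themselves. In addition, by gluing only compact ordinals we get openness of the resulting map for free, and regularity can be weakened to the Hausdorff property.

The hypothesis on the character cannot be relaxed to $\chi(X)\leq\mathfrak{b}$. This was shown under $\diamondsuit$ in \cite[Theorem 4]{KW}, and in a model of $\neg CH$ in \cite{CFJ}, by means of a principle called $\clubsuit_F$. Carvalho and Rinot then removed all additional assumptions.

\begin{thm}[{\cite[Theorem A]{CR}}]\label{CRthm}
There is a zero-dimensional regular space $X$ of size $\mathfrak{c}$ and character $\mathfrak{b}$ that satisfies $X \rightarrow (top\,\omega+1)^{1}_{\omega}$ and contains no copy of $\omega^{2}+1$.
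\end{thm}

Their space is built from an uncountably chromatic ladder system on a tree, due to D. Soukup. In Section \ref{Bound} we obtain such a space directly, by refining the topology of the Cantor set. Both topological results announced in the abstract of \cite{CFJ} are thus recovered. We do not treat $\clubsuit_F$ itself, nor examples of size $\aleph_1$. The proof of Theorem \ref{KWthm} is contained entirely in Section \ref{Rank}.

\section{Embedding Rank and Partitions}\label{Rank}

For $\xi<\omega_1$, let $I_{\xi}$ be the compact interval of ordinals $(0,\omega^{\xi}]$. So $I_0$ is a single point, and $I_{\xi}$ has order type $\omega^{\xi}+1$ when $\xi>0$. A \emph{tail} of $I_{\xi}$ is an interval $(\gamma,\omega^{\xi}]$ with $\gamma<\omega^{\xi}$. We need two standard facts of ordinal arithmetic.

\begin{itemize}
\item[(a)] Every tail of $I_{\xi}$ is order isomorphic to $I_{\xi}$, because $\gamma+\omega^{\xi}=\omega^{\xi}$ for $\gamma<\omega^{\xi}$.

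\item[(b)] If $\xi>0$, there are ordinals $\xi_n<\xi$ with $\omega^{\xi}=\omega^{\xi_0}+\omega^{\xi_1}+\cdots$. (Take $\xi_n=\eta$ if $\xi=\eta+1$, and an increasing cofinal sequence if $\xi$ is a limit.) Hence $I_{\xi}$ consists of consecutive clopen intervals $J_0,J_1,\dots$ followed by the point $\omega^{\xi}$, where $J_n$ is order isomorphic to $I_{\xi_n}$.
\end{itemize}

\begin{definition}
A point $x$ of a space $Y$ is a \emph{$\xi$-top} of $Y$ if there is a topological embedding $e:I_{\xi}\rightarrow Y$ with $e(\omega^{\xi})=x$.
\end{definition}

Every point of $Y$ is a $0$-top. Higher tops are produced by the following gluing lemma.

\begin{lemma}\label{glue}
Let $Y$ be a Hausdorff space, let $x\in Y$ satisfy $\chi(x,Y)<\mathfrak{b}$, and let $0<\xi<\omega_1$. Suppose that $\langle x_n:n\in\omega\rangle$ is an injective sequence in $Y\setminus\{x\}$ converging to $x$, and that each $x_n$ is an $\eta$-top of $Y$ for all $\eta<\xi$. Then $x$ is a $\xi$-top of $Y$.
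\end{lemma}

\begin{proof}
For each $n$, choose disjoint open sets $V_n$ and $V'_n$ containing, respectively, the point $x_n$ and the compact set $\{x\}\cup\{x_m:m>n\}$. The open sets $U_n=V_n\cap\bigcap_{m<n}V'_m$ are pairwise disjoint, with $x_n\in U_n$ and $x\notin U_n$.

Take $\xi_n$ and $J_n$ as in (b), and embeddings $e_n:I_{\xi_n}\rightarrow Y$ with $e_n(\omega^{\xi_n})=x_n$. Choose tails $T_n^0\supseteq T_n^1\supseteq\cdots$ of $I_{\xi_n}$ that form a local base at $\omega^{\xi_n}$, with $e_n[T_n^0]\subseteq U_n$.

Let $\mathcal{B}$ be a local base of open sets at $x$ with $|\mathcal{B}|<\mathfrak{b}$. For $W\in\mathcal{B}$, let $p_W(n)$ be the least $k$ such that $e_n[T_n^k]\subseteq W$ if $x_n\in W$, and let $p_W(n)=0$ otherwise. Choose $g\in\omega^{\omega}$ with $p_W\leq^{*}g$ for all $W\in\mathcal{B}$, and put $T_n=T_n^{g(n)}$. Since $x_n$ converges to $x$,
\begin{equation}\label{conv}
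\text{each } W\in\mathcal{B} \text{ contains } e_n[T_n] \text{ for all but finitely many } n.
\end{equation}

By (a), there are order isomorphisms $\varphi_n:J_n\rightarrow T_n$. Define $e:I_{\xi}\rightarrow Y$ by
$$e\res J_n=e_n\circ\varphi_n \qquad\text{and}\qquad e(\omega^{\xi})=x.$$
This map is injective because $e[J_n]\subseteq U_n$. It is continuous on each clopen interval $J_n$, and it is continuous at $\omega^{\xi}$ by (\ref{conv}). As $I_{\xi}$ is compact and $Y$ is Hausdorff, $e$ is an embedding.
\end{proof}

We can now prove Theorem \ref{KWthm}, which follows from the case $\kappa=\omega$ of the next statement.

\begin{thm}\label{main}
Let $X$ be a Hausdorff space with $\chi(x,X)<\mathfrak{b}$ for all $x\in X$, and let $\kappa$ be an infinite cardinal. If $X \rightarrow (top\,\omega+1)^{1}_{\kappa}$, then $X \rightarrow (top\,\alpha)^{1}_{\kappa}$ for every $\alpha<\omega_1$.
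\end{thm}

\begin{proof}
Suppose that $\alpha<\omega_1$ and $f:X\rightarrow\kappa$ are such that no class $X_i=f^{-1}[\{i\}]$ contains a copy of $\alpha$. Since $\alpha\leq\omega^{\alpha}$, the space $\alpha$ is homeomorphic to an initial segment of $I_{\alpha}$, so no $X_i$ has an $\alpha$-top. We may therefore define the \emph{embedding rank} of $x\in X$ by
$$r(x)=\min\{\xi : x \text{ is not a $\xi$-top of } X_{f(x)}\},$$
and we have $0<r(x)\leq\alpha$.

The coloring $x\mapsto(f(x),r(x))$ takes at most $\kappa$ values, so it has a constant value $(i,\xi)$ on some copy $\{x_n:n\in\omega\}\cup\{x\}$ of $\omega+1$, with limit point $x$. As $r(x_n)=\xi$, each $x_n$ is an $\eta$-top of $X_i$ for all $\eta<\xi$. By Lemma \ref{glue}, applied to the subspace $X_i$, the point $x$ is a $\xi$-top of $X_i$. This contradicts $r(x)=\xi$.
\end{proof}

\begin{remark}\label{nonT1}
\normalfont Theorem \ref{KWthm} also follows if regular spaces are not required to be $T_1$. Choose one point from each class of topologically indistinguishable points of $X$. The chosen points form a regular $T_0$, hence Hausdorff, subspace $X'$. The map $\pi:X\rightarrow X'$ sending each point to its representative restricts to an embedding on every copy of $\omega+1$. Composing colorings of $X'$ with $\pi$, we see that $X' \rightarrow (top\,\omega+1)^{1}_{\omega}$, so Theorem \ref{main} applies to $X'$.
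\end{remark}

\section{Optimality of the bound on the character}\label{Bound}

In this section we prove Theorem \ref{CRthm}. The shape of the neighbourhoods comes from the example of \cite{KW}, as presented in \cite[Theorem 4.1]{CFJ}, and the idea of indexing them by an unbounded family comes from \cite{CR}. In place of a guessing principle or a tree, we anticipate countable dense subsets of the color classes. This is a familiar device for refining the topology of the reals; see \cite{JKR} and \cite{vD}.

Let $C=2^{\omega}$ with its usual topology, and let $[s]$ be the basic clopen set determined by $s\in2^{<\omega}$. For distinct $x,y\in C$, let $\Delta(x,y)$ be the least $k$ with $x(k)\neq y(k)$. For each $x$, the clopen sets
$$R_x^k=\{y\in C\setminus\{x\}:\Delta(x,y)=k\},\qquad k\in\omega,$$
partition $C\setminus\{x\}$.

\begin{lemma}\label{guess}
There are points $x^k\in R_x^k$, for $x\in C$ and $k\in\omega$, such that for every $f:C\rightarrow\omega$ some $x\in C$ satisfies $f(x^k)=f(x)$ for infinitely many $k$.
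\end{lemma}

\begin{proof}
There are only $\mathfrak{c}$ many $\omega$-sequences of countable subsets of $C$. So we can assign such a sequence $\langle D_i^x:i\in\omega\rangle$ to each $x\in C$ in such a way that every sequence is assigned to uncountably many points.

Fix $x$, and call $i$ \emph{relevant} if $D_i^x$ meets $R_x^k$ for infinitely many $k$. We choose the points $x^k$ so that, for every relevant $i$, infinitely many of them lie in $D_i^x$. To do this, list the relevant indices, if there are any, as $i_0,i_1,\dots$, each occurring infinitely often. Then pick $k_0<k_1<\cdots$ and $x^{k_j}\in D_{i_j}^x\cap R_x^{k_j}$. All remaining $x^k\in R_x^k$ are arbitrary.

Given $f$, let $D_i$ be a countable dense subset of $f^{-1}[\{i\}]$ for each $i$. Take a point $x\notin\bigcup_i D_i$ to which $\langle D_i:i\in\omega\rangle$ is assigned. For $i=f(x)$ we have $x\in\overline{D_i}\setminus D_i$, so $i$ is relevant. Hence infinitely many $x^k$ lie in $D_i\subseteq f^{-1}[\{i\}]$.
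\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{CRthm}}]
Fix points $x^k$ as in Lemma \ref{guess}. Let $H\subseteq\omega^{\omega}$ be an unbounded family of size $\mathfrak{b}$. We may assume that its members are nondecreasing and that it is closed under the pointwise maximum of two functions. For $x\in C$, $h\in H$ and $m\in\omega$, put
$$N(x,h,m)=\{x\}\cup\bigcup_{k\geq m}\big[\,x^k\res(k+1+h(k))\,\big].$$
The $k$-th set in the union is a clopen subset of $R_x^k$. Thus $N(x,h,m)$ is closed in $C$, it is contained in $[x\res m]$, and $N(x,h,m)\setminus\{x\}$ is open in $C$. Moreover, for fixed $x$ these sets are directed downwards. They are therefore local bases of clopen sets for a topology on $C$ finer than the usual one. The resulting space $X$ is Hausdorff and zero-dimensional, hence regular, and $\chi(X)\leq\mathfrak{b}$. For each $x$, the sequence $\langle x^k:k\in\omega\rangle$ converges to $x$ in $X$, so Lemma \ref{guess} gives $X \rightarrow (top\,\omega+1)^{1}_{\omega}$.

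Let $L_x=\{x\}\cup\{x^k:k\in\omega\}$. We claim that no sequence $\langle y_j:j\in\omega\rangle$ in $X\setminus L_x$ converges to $x$. Suppose that one does. Then $k_j=\Delta(x,y_j)$ tends to infinity, and by passing to a subsequence we may assume that $k_j\geq j$. Since $H$ is unbounded, there is $h\in H$ with $h(j)>\Delta(y_j,x^{k_j})$ for infinitely many $j$. For each such $j$ we also have $h(k_j)>\Delta(y_j,x^{k_j})$, so $y_j$ is not in the $k_j$-th set of the union defining $N(x,h,0)$. As $y_j\in R_x^{k_j}$, it follows that $y_j\notin N(x,h,0)$. This contradiction proves the claim.

Now suppose that $e:\omega^2+1\rightarrow X$ is an embedding, and let $x=e(\omega^2)$. For each $j\in\omega$, the injective sequence $\langle e(\omega\cdot j+n):n\in\omega\rangle$ converges to a point other than $x$, so only finitely many of its terms are in $L_x$. Pick a term $y_j\notin L_x$. By the continuity of $e$ at $\omega^2$, the points $y_j$ converge to $x$, contrary to the claim.

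So $X$ contains no copy of $\omega^2+1$. By Theorem \ref{main}, this forces $\chi(X)=\mathfrak{b}$.
\end{proof}

In particular, we recover \cite[Corollary 4.4]{CFJ}.

\begin{cor}
Relative to $ZFC$, it is consistent that some regular space $X$ with $\chi(X)=\mathfrak{b}=\omega_1<\mathfrak{c}$ satisfies $X \rightarrow (top\,\omega+1)^{1}_{\omega}$ and $X \nrightarrow (top\,\omega^2+1)^{1}_{\omega}$.
\end{cor}

\begin{proof}
Adding $\aleph_2$ Cohen reals to a model of $GCH$ yields $\mathfrak{b}=\omega_1<\mathfrak{c}$; see \cite[Section 11.3]{Blass}. Apply Theorem \ref{CRthm} in the extension.
\end{proof}

\end{document}
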